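\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Divisible fiber classes on rational surfaces]{Fibrations with divisible fiber class on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g\colon X\to\PP^1$ be a fibration without multiple fibers on a smooth
complex rational surface. If the fibers have genus at most one, then the fiber
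class is primitive. We prove that this fails in higher genus, and that the
divisibility of the fiber class is not bounded in terms of the Picard number.
For every $N>1$ prime to $6$, we construct such a fibration with $\rho(X)=19$
whose fiber class is $N$ times a primitive class. The proof uses the $N$-covering
from a Halphen surface to its Jacobian, which is a finite morphism near a nodal
multiple fiber when $N$ is odd. We also construct a fibration of genus $11$ on a
rational surface of Picard number $22$ whose fibers are all reduced and whose
fiber class is divisible by two. None of these fibrations has a continuous
section.
\end{abstract}

\maketitle

\section{Introduction}

A pencil of plane curves of genus one and degree $3m$, with nine base points of
multiplicity $m$, contains a cubic counted $m$ times. This goes back to Halphen
\cite{Hal82}; see \cite[Section~2]{CD12}. On the blow-up of the base points, it
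says that the divisibility of the fiber class is accounted for by a multiple
fiber.

In general, let $g\colon X\to\PP^1$ be a fibration on a smooth complex rational
surface, with general fiber $G$. We write $d(g)$ for the largest integer dividing
the class of $G$ in $\Pic(X)=H^2(X,\ZZ)$. Since this lattice is unimodular,
\[
 d(g)=\gcd\{G\cdot C : C\subset X\text{ a curve}\}.
\]
Thus $d(g)$ is also the index of the generic fiber. The multiplicity of every
fiber divides $d(g)$, and one may ask whether there is any other source of
divisibility.

\begin{problem}
\label{main-problem}
Let $g\colon X\to\PP^1$ be a fibration without multiple fibers on a rational
surface. Is $d(g)=1$?
\end{problem}

The answer is affirmative in genus at most one, and therefore whenever
$\rho(X)\le10$; see Proposition~\ref{low-prop}. The fiber class of a simply
connected elliptic surface without multiple fibers is likewise primitive
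\cite{FM94}. Serrano \cite{Ser91} studied the divisibility of fibers of
quasi-bundles and found fiber bundles whose fiber is numerically divisible by a
given prime. In his examples the divisibility is tied to torsion in cohomology,
which rational surfaces do not have.

In four-manifold topology, divisibility of the fiber class is the homological
obstruction to a section. It arises in Smith's question on sections of Lefschetz
fibrations over the sphere \cite{Smi01}; see \cite{Gom25} for achiral fibrations
without sections. Problem~\ref{main-problem} asks whether this obstruction occurs
for pencils of plane curves. The formulation for rational surfaces is ours, and we
know of no published answer to it.

Our main result gives a negative answer, with no bound on $d(g)$ even when the
underlying smooth manifold is fixed.

\begin{theorem}
\label{main-thm}
Let $N>1$ be an integer prime to $6$. There exist a smooth rational surface $X$
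with $\rho(X)=19$ and a fibration $g\colon X\to\PP^1$ such that the following
statements hold.
\begin{enumerate}
\item The fibration $g$ has no multiple fibers.
\item One has $d(g)=N$.
\item The general fiber has genus $(2N-1)(3N-1)$.
\end{enumerate}
\end{theorem}

The surface $X$ is a blow-up of $\PP^2$ at eighteen points, some of them
infinitely near. The degree of the corresponding pencil and all its base
multiplicities are divisible by $N$.

The construction starts from a rational Jacobian elliptic surface $J$ whose
$j$-invariant has a single pole. A logarithmic transformation of order $N$ at the
nodal fiber gives a Halphen surface $Y$, together with the classical $N$-covering
$Y\dashrightarrow J$ of descent theory \cite{Cas66}. Multiplication by $N$ on $J$
is undefined at the node. The $N$-covering, in contrast, is given there by
$(v,w)\mapsto(v^N,w^N)$. We pull back a pencil, spanned by torsion multisections,
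whose only base point on a suitable model of $J$ is this node. The exceptional
curves that are sections of the pencil become multisections of degree $N$, and no
multiple fiber is created.

The theorem has a topological and an arithmetic consequence.

\begin{corollary}
\label{index-cor}
Let $g$ be as in Theorem~\ref{main-thm}, and let $G$ be a smooth fiber. Then the
following hold:
\begin{enumerate}
\item $H_1(X\setminus G,\ZZ)\simeq\ZZ/N\ZZ$, and $g$ has no continuous section;
\item the generic fiber of $g$ has index $N$, although it has a divisor of degree
one over the completion of $\CC(\PP^1)$ at every point of $\PP^1$.
\end{enumerate}
\end{corollary}

Some fibers in Theorem~\ref{main-thm} have nonreduced components. A second
construction shows that excluding such components does not restore primitivity.

\begin{theorem}
\label{reduced-thm}
There exist a smooth rational surface $X$ with $\rho(X)=22$ and a fibration
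$g\colon X\to\PP^1$ of genus $11$ such that every fiber is reduced and $d(g)=2$.
\end{theorem}

Since the critical points are now isolated, the example can be perturbed to a
Lefschetz fibration on the same rational manifold.

\begin{corollary}
\label{Lefschetz-cor}
The manifold $\CC\PP^2\#21\overline{\CC\PP^2}$ admits a Lefschetz fibration of
genus $11$ over the sphere whose fiber class is twice a primitive class.
\end{corollary}

We do not claim that these Picard numbers are optimal, and we obtain reduced
fibers only for $d(g)=2$. This leaves the following question.

\begin{problem}
What is the least Picard number for which Problem~\ref{main-problem} has a
negative answer? Is $d(g)$ unbounded among fibrations with reduced fibers on
rational surfaces?
\end{problem}

Section~\ref{Pre} collects the facts on fibrations and Halphen surfaces that we
need. The $N$-covering is computed in local coordinates in
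Section~\ref{covering-section}. We prove Theorem~\ref{main-thm} in
Section~\ref{pencil-section} and Theorem~\ref{reduced-thm} in
Section~\ref{reduced-section}.

\section{Preliminaries}
\label{Pre}
All varieties are defined over $\CC$. A \emph{fibration} is a surjective morphism
with connected fibers from a smooth projective surface to a smooth curve. A fiber
is \emph{multiple} if the multiplicities of its components have a common factor
greater than one. The subscript $\eta$ denotes restriction to the generic fiber of
a fibration of genus one.

\subsection{Fibrations on rational surfaces}
We first record the range in which Problem~\ref{main-problem} has a positive
answer.

\begin{proposition}
\label{low-prop}
Let $g\colon X\to\PP^1$ be a fibration without multiple fibers on a rational
surface. If $g$ has genus at most one, or if $\rho(X)\le10$, then $d(g)=1$.
\end{proposition}

\begin{proof}
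If $\rho(X)\le10$, then $K_X^2\ge0$, and $-K_X$ is effective by Riemann--Roch.
Hence $K_X\cdot G\le0$, and the genus is at most one. In genus zero there is a
section. In genus one we may assume that $g$ is relatively minimal. Then
$K_X\sim-G$ by the canonical bundle formula. Since $K_X^2=0$, the surface contains
a $(-1)$-curve, and this curve is a section.
\end{proof}

The next lemma will be used to recognize pullbacks of fibrations.

\begin{lemma}
\label{connected-lem}
Let $h\colon X\to Z$ be a surjective morphism from a smooth projective surface to
a normal projective surface. Let $\varphi\colon Z\to\PP^1$ be a surjective
morphism with connected fibers, and put $g=\varphi\circ h$.
\begin{enumerate}
\item Every connected component of $g^{-1}(\lambda)$ maps onto
$\varphi^{-1}(\lambda)$.
\item Suppose that, on each connected component of each fiber of $g$, the
multiplicities have greatest common divisor one. Then $g$ is a fibration without
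multiple fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\to Z'\to Z$ be the Stein factorization of $h$. The finite map $Z'\to Z$ is
closed, and it is open because $Z$ is normal. Its restriction over the connected
set $\varphi^{-1}(\lambda)$ is again open and closed. This proves~(1).

Let $X\to\Gamma\to\PP^1$ be the Stein factorization of $g$. The ramification index
at a point of $\Gamma$ divides all multiplicities on the corresponding connected
component of a fiber of $g$. Under the hypothesis of~(2), the map $\Gamma\to\PP^1$
is therefore unramified, and hence an isomorphism.
\end{proof}

\subsection{The Tate model}
\label{Tate-subsection}
Let $\Delta$ be a small disk with coordinate $q$. We denote by $\mathcal T(U,q)$
the smooth analytic surface containing $\CC^*\times\Delta^*$, with coordinates
$(U,q)$, which is covered by the charts
\[
 \{(v_k,w_k)\in\CC^2:v_kw_k\in\Delta\},\qquad
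 v_k=\frac{U}{q^k},\quad w_k=\frac{q^{k+1}}{U}\qquad(k\in\ZZ).
\]
Its fiber over $q=0$ is an infinite chain of rational curves.

Near a fiber of type $I_1$, a Jacobian elliptic surface is the quotient of
$\mathcal T(U,q)$ by $U\mapsto qU$, for a suitable coordinate $q$ on the base; see
\cite[Chapter~V]{BHPV04}. The group law is multiplication in $U$. Each pair
$(v_k,w_k)$ is a system of local coordinates at the node. Every local section is
given by $U=c(q)$ with $c$ a unit, and translation by it extends to an
automorphism near the fiber.

\subsection{Halphen surfaces}
Let $\pi\colon J\to\PP^1$ be a relatively minimal rational Jacobian elliptic
surface with a fiber of type $I_1$ over $t_0$. Fix $N\ge2$, a primitive $N$-th
root of unity $\zeta$, and a number $\epsilon$ with $\epsilon^N=(-1)^{N-1}$. The
following surface is Kodaira's logarithmic transform of $J$ \cite{Kod64}.

\begin{proposition}
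\label{Halphen-prop}
There is a relatively minimal fibration $Y\to\PP^1$ of genus one with Jacobian $J$
and the following properties.
\begin{enumerate}
\item Near every $t\ne t_0$, the torsor $Y$ is trivial. In particular, $Y$ and $J$
are isomorphic over a small disk around $t$.
\item Near $t_0$, the surface $Y$ is the quotient of $\mathcal T(u,s)$ by
\[
 \sigma(u,s)=(\epsilon su,\zeta s).
\]
The map to the base is $q=s^N$, and $J$ acts on the smooth fibers by
multiplication in $u$.
\item The fiber over $t_0$ is $NA$, where $A$ is a nodal rational curve. The
surface $Y$ is rational, $K_Y\sim-A$, and $\rho(Y)=10$. It contains a curve $M$
with $M\cdot A=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\zeta^{N(N-1)/2}=(-1)^{N-1}$, one has $\sigma^N(u,s)=(qu,s)$. Thus $\sigma$
induces an automorphism of order $N$ of the pullback of $J$ to the punctured
$s$-disk. It is the Galois action composed with a translation, so it defines a
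torsor under $J_\eta$ over the field $K_{t_0}$ of meromorphic germs at $t_0$.

We use the theorem of Ogg and Shafarevich in the following form: for a rational
Jacobian elliptic surface, the restriction map
\[
 H^1(\CC(\PP^1),J_\eta)\longrightarrow\bigoplus_{t\in\PP^1}H^1(K_t,J_\eta)
\]
is bijective \cite[Sections~5.4 and~5.6]{CD89}. The local groups are the same for
the henselian, convergent, and formal local fields. Let $Y$ be the relatively
minimal model of the torsor having the above class at $t_0$ and the trivial class
elsewhere. This gives~(1).

The automorphism $\sigma$ shifts the central chain of $\mathcal T(u,s)$ by one
step. The quotient is smooth and relatively minimal, with central fiber $NA$.
Uniqueness of relatively minimal models gives~(2).

The surfaces $Y$ and $J$ have the same Euler number, so $\chi(\mathcal O_Y)=1$.
The canonical bundle formula yields $K_Y\sim-NA+(N-1)A=-A$. All plurigenera and
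the irregularity therefore vanish, and $Y$ is rational by Castelnuovo's criterion.
Finally, $K_Y^2=0$ gives $\rho(Y)=10$, and any $(-1)$-curve can be taken as $M$.
\end{proof}

\section{The covering of the Jacobian}
\label{covering-section}
We keep the notation of Proposition~\ref{Halphen-prop}. The divisor $M_\eta$ has
degree $N$, so there is a morphism
\[
 f\colon Y_\eta\longrightarrow J_\eta=\Pic^0_{Y_\eta},
 \qquad p\longmapsto N[p]-M_\eta.
\]
It satisfies
\begin{equation}
 f(p+a)=f(p)+Na\qquad(a\in J_\eta).
 \label{eq:equivariance}
\end{equation}
In particular, it is \'etale of degree $N^2$.

\begin{lemma}
\label{generic-lem}
For every section $P$ of $J$, there is a divisor $D_P$ of degree $N$ on $Y_\eta$
such that $f^*P_\eta\sim ND_P$.
\end{lemma}

\begin{proof}
The Brauer group of $\CC(\PP^1)$ vanishes, so $P_\eta$ is represented by a divisor
of degree zero on $Y_\eta$. Let $D_P$ be its sum with $M_\eta$. Over an algebraic
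closure, choose $p$ with $N[p]\sim D_P$. Then $f^{-1}(P_\eta)=p+J_\eta[N]$. The
elements of $J_\eta[N]\simeq(\ZZ/N\ZZ)^2$ add up to zero, and hence
\[
 f^*P_\eta\sim N^2[p]\sim ND_P.
\]
The Picard group of $Y_\eta$ injects into its geometric Picard group, so this
equivalence holds on $Y_\eta$.
\end{proof}

\begin{lemma}
\label{local-lem}
Near $t\ne t_0$, under the identification of Proposition~\ref{Halphen-prop}(1),
the map $f$ is multiplication by $N$ followed by translation by a local section.
Near $t_0$, the coordinate $u$ can be chosen so that $f$ is given by $q=s^N$ and
\[
 U=
 \begin{cases}
 u^N,&N\text{ odd},\\
 u^Ns^{N/2},&N\text{ even}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Two maps satisfying \eqref{eq:equivariance} over $K_t$ differ by translation by a
point of $J_\eta(K_t)$. This proves the first assertion.

In both displayed cases, $\sigma$ multiplies $U$ by $q$. For even $N$, this uses
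$\epsilon^N=\zeta^{N/2}=-1$. The formulas therefore define a map over $K_{t_0}$
satisfying \eqref{eq:equivariance}. It differs from $f$ by multiplication of $U$
by a unit $c(q)$. Write $c=c_1^N$. The change of coordinate $u\mapsto c_1(s^N)u$
commutes with $\sigma$ and removes this unit.
\end{proof}

For odd $N$, the map $f$ is thus a finite morphism near $A$. In the coordinates
$(v,w)=(u,s/u)$ on $Y$ and $(U,q/U)$ on $J$, it is
\begin{equation}
 (v,w)\longmapsto(v^N,w^N).
 \label{eq:node}
\end{equation}

\section{A pencil with one base point and proof of Theorem~\ref{main-thm}}
\label{pencil-section}
Throughout this section, $N>1$ is prime to $6$, and $J$ is the rational elliptic
surface
\[
 y^2=x^3+tx+t^2.
\]
Its discriminant is $t^3(4+27t)$ up to a constant. The singular fibers have type
$\mathrm{III}$ at $t=0$, type $\mathrm{IV}^*$ at $t=\infty$, and type $I_1$ at
$t_0=-4/27$.

\subsection{The additive fibers}
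Both additive fibers have potentially good reduction. At $t=0$, the substitution
$t=\tau^4$, $x=\tau^2x'$, $y=\tau^3y'$ gives the smooth family
\[
 y'^2=x'^3+x'+\tau^2,
\]
on which $\mu_4$ acts by $(\tau,x',y')\mapsto(i\tau,-x',iy')$. The quotient has an
irreducible central fiber of multiplicity four, two singular points of type
$\frac14(1,1)$, and one of type $A_1$. Its minimal resolution is obtained from $J$
by blowing up the point of tangency of the fiber of type $\mathrm{III}$ and then
the resulting triple point. The second exceptional curve is the strict transform
of the central fiber of the quotient.

At $t=\infty$, the substitution $t=\tau^{-3}$, $x=\tau^{-2}x'$, $y=\tau^{-3}y'$
gives the smooth family
\[
 y'^2=x'^3+\tau x'+1.
\]
Its quotient by $\mu_3$ has three singular points of type $A_2$, and the minimal
resolution is $J$.

Let $J'$ be the normal surface obtained from $J$ by using these two quotients as
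the models near $t=0$ and $t=\infty$. It is obtained from a smooth projective
surface by contracting curves to rational singularities, so it is projective
\cite{Art62}.

\subsection{The pencil}
For a Weierstrass equation $y^2=x^3+ax+b$, consider the division polynomials
\[
 \psi_2=2y,\qquad\psi_3=3x^4+6ax^2+12bx-a^2,
\]
and put $\varphi=\psi_3^3/\psi_2^8$. Up to sign, this is one of the two parameters
of the Tate normal form \cite{Kub76}. It is invariant under the rescaling
\[
 (x,y,a,b)\longmapsto(c^2x,c^3y,c^4a,c^6b).
\]
Let $T_n$ be the closure of the locus of points of exact order $n$. We use the
same notation on every birational model of $J$. If $O$ is the zero section, then
\begin{equation}
 \operatorname{div}(\psi_2)=T_2-3O,\qquad
 \operatorname{div}(\varphi)=3T_3-8T_2
 \label{eq:divisors}
\end{equation}
on $J_\eta$. In particular, $\varphi$ has degree $24$ on $J_\eta$.

\begin{proposition}
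\label{pencil-prop}
The node of the fiber over $t_0$ is the only point of indeterminacy of $\varphi$
on $J'$. Seven blow-ups, toric in the coordinates $(v,w)=(U,q/U)$, give a surface
$Z$ on which $\varphi$ is a morphism with connected fibers. Writing $\Theta_{a,b}$
for the toric divisor with $(\ord v,\ord w)=(a,b)$, one has
\begin{align*}
 \varphi^*(0)&=3T_3+\Theta_{2,1}+\Theta_{1,2},\\
 \varphi^*(\infty)&=8T_2+2\Theta_{1,1}+\Theta_{3,2}+\Theta_{2,3}.
\end{align*}
The curves $\Theta_{5,3}$ and $\Theta_{3,5}$ are sections of $\varphi$, and the
strict transform $\Theta_0$ of the nodal fiber has degree $8$.
\end{proposition}

\begin{proof}
Neither $\psi_2$ nor $\psi_3$ vanishes identically on a Weierstrass cubic. Hence
$\operatorname{div}(\varphi)=3T_3-8T_2$ over $\PP^1\setminus\{0,\infty\}$. By
invariance under rescaling, the same equality holds on the two smooth families
above. On a smooth elliptic family, $T_2$ and $T_3$ are disjoint. Thus $\varphi$
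is a morphism on these families, and it descends to their quotients. On the smooth
locus of the nodal fiber, $T_2$ is given by $U=-1$ and $T_3$ by $U^2+U+1=0$, so
they are disjoint there as well.

The $n$-torsion of the Tate curve is given by $U^n\in q^{\ZZ}$. The equation
$U^n=q^k$ reads $v^{n-k}=w^k$, and this curve passes through the node exactly when
$0<k<n$. Therefore, up to a unit at the node,
\[
 \varphi=\frac{(w-v^2)^3(v-w^2)^3}{(v-w)^8}.
\]
Its order along $\Theta_{a,b}$ is
\[
 3\min\{b,2a\}+3\min\{a,2b\}-8\min\{a,b\}.
\]
Subdivide the positive quadrant by the following rays.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccc}
(a,b)&(1,0)&(2,1)&(5,3)&(3,2)&(1,1)&(2,3)&(3,5)&(1,2)&(0,1)\\
\hline
\ord\varphi&0&1&0&-1&-2&-1&0&1&0
\end{array}
\]
Consecutive vectors form a basis of $\ZZ^2$, so the subdivision corresponds to
seven blow-ups. The two outer rays are the two branches of $\Theta_0$. The
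branches $v=w$, $w=v^2$, and $v=w^2$ meet the exceptional locus only in
$\Theta_{1,1}$, $\Theta_{1,2}$, and $\Theta_{2,1}$, respectively, and away from
the other components.

The zero and polar divisors of $\varphi$ on $Z$ are thus as stated, and they are
disjoint. Hence $\varphi$ is a morphism. Intersecting $\varphi^*(\infty)$ with
$\Theta_{5,3}$, $\Theta_{3,5}$, and $\Theta_0$ gives $1$, $1$, and $8$. Since
$\varphi$ has a section, its Stein factorization is trivial.
\end{proof}

\subsection{The pullback to a Halphen surface}
Let $Y$ be the surface of Proposition~\ref{Halphen-prop}. Let $X\to Y$ consist of
the two blow-ups described above in the fiber of type $\mathrm{III}$, together
with the seven toric blow-ups at the node of $A$ defined by the same subdivision.
Then $X$ is rational and
\[
 \rho(X)=10+2+7=19.
\]
In what follows, a curve is \emph{vertical} if it lies in a fiber of the fibration
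of genus one. We keep the notation $A$ for the total transform of $A$ on $X$.

\begin{lemma}
\label{morphism-lem}
The map $f$ extends to a morphism $h\colon X\to Z$ with the following properties.
\begin{enumerate}
\item Over each of the eight components of the fiber of $Z$ at $t_0$ lies exactly
one curve. Along it, $h$ has degree $N$ and ramification index $N$.
\item Every other vertical curve is either contracted or mapped onto its image
with degree $N^2$. The contracted curves are the exceptional curves over the six
quotient singularities.
\item If a curve is not contracted and does not lie in the fiber over $t_0$, then
$h$ is unramified at its generic point.
\end{enumerate}
\end{lemma}

\begin{proof}
The map \eqref{eq:node} acts on the lattice of one-parameter subgroups as
multiplication by $N$. It therefore lifts to a finite morphism between the toric
blow-ups defined by the same fan. On each toric divisor it has degree $N$ and
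ramification index $N$. This proves~(1).

Over the smooth fibers, $f$ is \'etale of degree $N^2$. Near $t=0$ or $t=\infty$,
it has the form $p\mapsto Np+b$ by Lemma~\ref{local-lem}. After the base change,
$b$ extends to an invariant section of the smooth family. Thus $p\mapsto Np+b$ is
an \'etale endomorphism of that family, and it commutes with the cyclic group. It
descends to a finite map of the quotient. The group acts freely outside finitely
many points, so this map is unramified in codimension one and has degree $N^2$ on
the reduced central fiber. Near these fibers, $X$ is the minimal resolution of the
quotient. Assertions~(2) and~(3) follow.
\end{proof}

Set $g=\varphi\circ h\colon X\to\PP^1$, and let $G=g^*(\infty)$.

\begin{proof}[Proof of Theorem~\ref{main-thm}(1)]
Let $W$ be a connected component of $g^{-1}(\lambda)$. By
Lemma~\ref{connected-lem}(1), every component of $\varphi^{-1}(\lambda)$ is
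dominated by a component of $W$. We compute multiplicities using
Lemma~\ref{morphism-lem}.

If $\lambda=0$, a component over $T_3$ has multiplicity $3$, and the component
over $\Theta_{2,1}$ has multiplicity $N$. If $\lambda=\infty$, a component over
$T_2$ has multiplicity $8$, and the component over $\Theta_{3,2}$ has multiplicity
$N$. In both cases the two numbers are coprime.

Suppose that $\lambda\ne0,\infty$. The component of $\varphi^*(\lambda)$ meeting
the section $\Theta_{5,3}$ has multiplicity one. It does not lie in the fiber over
$t_0$, since the two components adjacent to $\Theta_{5,3}$ are contained in
$\varphi^{-1}(0)$ and $\varphi^{-1}(\infty)$. A component of $W$ dominating it
therefore has multiplicity one. Lemma~\ref{connected-lem}(2) now applies.
\end{proof}

\subsection{The class of the fiber}
We first determine $G$ modulo $N$ up to a multiple of $A$.

\begin{lemma}
\label{class-lem}
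There are a divisor $D$ on $X$ and an integer $j$ such that $G\sim ND+jA$.
\end{lemma}

\begin{proof}
By \eqref{eq:divisors} and Lemma~\ref{generic-lem},
\[
 G_\eta=8f^*T_2\sim24f^*O\sim24ND_O.
\]
Hence $G\sim ND_1+V$, where $V$ is vertical. For a vertical curve $C$, the number
$G\cdot C$ is the degree of $\varphi\circ h$ on $C$. It is divisible by $N$ by
Lemma~\ref{morphism-lem}. Consequently,
\begin{equation}
 V\cdot C\equiv0\pmod N\qquad\text{for every vertical curve }C.
 \label{eq:vertical}
\end{equation}

Let $\Lambda_t$ be the free abelian group on the components of the fiber of $X$
over $t$. The radical of its intersection form has a primitive generator $F_t$.
This is $A$ for $t=t_0$, and it is the whole fiber, linearly equivalent to $NA$,
otherwise. A blow-up adds an orthogonal summand $\langle-1\rangle$ to
$\Lambda_t/\ZZ F_t$. The discriminant of this lattice is therefore $\pm2$ for
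$t=0$, $\pm3$ for $t=\infty$, and $\pm1$ for all other $t$. In particular, the
form is nondegenerate modulo $N$.

It follows from \eqref{eq:vertical} that the part of $V$ over $t$ lies in
$N\Lambda_t+\ZZ F_t$. Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}(2) and (3)]
The degree of $G$ on a general fiber of genus one is $24N^2$. That fiber is
linearly equivalent to $NA$, so $G\cdot A=24N$. Since $A^2=0$,
Lemma~\ref{class-lem} gives $D\cdot A=24$. Therefore
\[
 0=G^2=N^2D^2+48Nj.
\]
Thus $N$ divides $48j$. As $N$ is prime to $6$, it divides $j$, and hence it
divides the class of $G$. On the other hand, the curve over $\Theta_{5,3}$ has
intersection number $N$ with $G$. This proves $d(g)=N$.

Let $E_1$ be the strict transform of the first exceptional curve over $t=0$, and
let $E_2$ be the second. Blowing up a node of an anticanonical cycle gives an
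anticanonical cycle, so
\[
 K_X\sim-A_{\mathrm{red}}+E_1+2E_2.
\]
Proposition~\ref{pencil-prop} and Lemma~\ref{morphism-lem} give
$G\cdot A_{\mathrm{red}}=N(8+1+1)$. The curve $E_2$ has multiplicity four in its
fiber, and $h$ contracts the other components of that fiber. Hence $G\cdot E_1=0$
and $G\cdot E_2=6N^2$. We obtain
\[
 K_X\cdot G=12N^2-10N,
\]
and adjunction gives the genus $6N^2-5N+1=(2N-1)(3N-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{index-cor}]
Since $H_1(X,\ZZ)=0$, the pair $(X,X\setminus G)$ gives an exact sequence
\[
 H_2(X,\ZZ)\xrightarrow{\ \cdot G\ }\ZZ\longrightarrow
 H_1(X\setminus G,\ZZ)\longrightarrow0.
\]
The image of the first map is $N\ZZ$. A continuous section would represent a class
having intersection number one with $G$, so none exists. This proves~(1).

The index of the generic fiber is $d(g)=N$. A germ transverse to a fiber component
of multiplicity $m$ at a general point defines a closed point of degree $m$ over
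the corresponding completion. In each fiber these multiplicities have greatest
common divisor one, which proves~(2).
\end{proof}

\section{An example with reduced fibers}
\label{reduced-section}
In this section, $N=2$ and $J$ is the blow-up of the nine base points of a general
pencil of plane cubics. Thus $\pi$ has twelve singular fibers, all of type $I_1$,
and every negative curve on $J$ is a section of $\pi$. Let $F$ denote the fiber
class of $\pi$.

Projection from one base point defines a conic bundle $\varphi\colon J\to\PP^1$.
Its fiber class $B$ satisfies $B\cdot F=2$. Each singular fiber of $\varphi$ is a
reduced union of two $(-1)$-curves. In particular,
\begin{equation}
 B\sim P+P'
 \label{eq:conic}
\end{equation}
for two sections $P,P'$ of $\pi$.

Choose a singular fiber of $\pi$, lying over $t_0$, and let $Y$ be the surface of
Proposition~\ref{Halphen-prop}. Let $X\to Y$ be the blow-up of the nodes of the
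twelve reduced singular fibers, with exceptional curves $E_1,\ldots,E_{12}$. Then
$X$ is rational and $\rho(X)=22$. As before, $A$ also denotes its total transform.

\begin{lemma}
\label{two-lem}
The map $f$ extends to a morphism $h\colon X\to J$ of degree four, which is
\'etale over the smooth fibers of $\pi$. Each $E_i$ maps birationally onto a fiber
of $\pi$. The only contracted curve is the strict transform $\widetilde A$ of $A$,
and it has multiplicity one in its fiber of $\varphi\circ h$.
\end{lemma}

\begin{proof}
In coordinates $(v,w)$ at a node, the blow-up has the two charts
\[
 (v,w)=(\alpha,\alpha\beta),\qquad(v,w)=(\gamma\delta,\delta).
\]
Their images cover a neighborhood of the whole fiber. On $J$, we use the
coordinates $(U,q/U)$ with the first chart and $(U/q,q^2/U)$ with the second.

Consider a singular fiber over $t\ne t_0$. Translations extend to automorphisms by
Section~\ref{Tate-subsection}, so we may assume that $f$ is multiplication by two.
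Then $q=vw$ and $U=v^2$, and the map is
\[
 (\alpha,\beta)\longmapsto(\alpha^2,\beta),\qquad
 (\gamma,\delta)\longmapsto(\gamma,\delta^2).
\]
Over $t_0$, Lemma~\ref{local-lem} gives $q=v^2w^2$ and $U=v^3w$, and the map is
\[
 (\alpha,\beta)\longmapsto(\alpha^4\beta,\beta),\qquad
 (\gamma,\delta)\longmapsto(\gamma,\gamma\delta^4).
\]
These formulas are regular. In both cases the exceptional curve $\{\alpha=0\}$
maps birationally onto the fiber. The only contracted curve is
$\widetilde A=\{\beta=0\}$ in the second case, and its image is the node.

Since $B\cdot F=2$, the fiber of $\varphi$ through this node is smooth there and
transverse to both branches. Both coefficients $c_1,c_2$ of the linear part of its
equation are therefore nonzero. The pullback of the equation is
\[
 \beta\bigl(c_1\alpha^4+c_2+O(\beta)\bigr),
\]
which vanishes to order one along $\widetilde A$.
\end{proof}

\begin{lemma}
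\label{parity-lem}
For every section $P$ of $\pi$, one has
\[
 h^*P\equiv A+\sum_{i=1}^{12}E_i\pmod{2\Pic(X)}.
\]
\end{lemma}

\begin{proof}
Every fiber of $Y$ is irreducible, so every vertical divisor on $Y$ is linearly
equivalent to a multiple of $A$. Moreover, $h^*P\cdot E_i=P\cdot F=1$ by
Lemma~\ref{two-lem}. Lemma~\ref{generic-lem} therefore gives
\[
 h^*P\sim2D+jA-\sum_{i=1}^{12}E_i,
\]
where $D$ is pulled back from $Y$ and has degree two on $Y_\eta$. Thus
$D\cdot A=1$. Taking self-intersections, we find
\[
 -4=4P^2=4D^2+4j-12,
\]
so $j=2-D^2$. On $Y$, Riemann--Roch gives $D^2\equiv K_Y\cdot D=-1\pmod2$. Hence
$j$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduced-thm}]
Put $g=\varphi\circ h$ and $G=h^*B$. The fibers of $\varphi$ are reduced and
contain no fiber of $\pi$. By Lemma~\ref{two-lem}, every fiber of $g$ is reduced.
Lemma~\ref{connected-lem}(2) shows that the fibers are connected.

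By \eqref{eq:conic} and Lemma~\ref{parity-lem}, the class $G\sim h^*P+h^*P'$ is
divisible by two. Since $G\cdot E_i=B\cdot F=2$, it follows that $d(g)=2$.

Finally, $2A\sim h^*F$ gives $G\cdot A=4$. As $K_X\sim-A+\sum_iE_i$, we have
\[
 K_X\cdot G=-4+24=20.
\]
Thus the general fiber has genus $11$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lefschetz-cor}]
The surface $X$ is diffeomorphic to $\CC\PP^2\#21\overline{\CC\PP^2}$. Since the
fibers of $g$ are reduced, its critical points are isolated. In a small coordinate
ball around each of them, add to $g$ a small general linear function multiplied by
a cutoff function which equals one near the center. No critical points appear
where the cutoff varies. Near the center the new map is holomorphic, with
nondegenerate critical points. We obtain a Lefschetz fibration which has a regular
fiber in common with $g$. Its genus and fiber class are therefore those of $g$.
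\end{proof}

\end{document}
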